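\documentclass[letterpaper]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\re}{Re}

\title[A length--area proof for Schottky sets]{A length--area proof of the quasiconformal characterization of Schottky sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ntalampekos proved that disjoint Jordan regions in the $2$-sphere can all be made round by one quasiconformal map as soon as any two of them can be made round with a uniform bound on the dilatation. We give a short proof of this theorem, including the quantitative bound, the conformality of the map outside the regions, and its uniqueness. The distortion is estimated on one boundary curve at a time, by applying a single length--area inequality first in a half-plane and then in a round ring. Only classical facts about conformal and quasiconformal maps are assumed.
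\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof of Ntalampekos's characterization of the quasiconformal images of Schottky sets. We first recall where the theorem comes from.

\subsection{Background}
By a \textit{disk} we mean an open subset of the Riemann sphere $\sph$ that is one of the two sides of a circle or line. Removing a family of disjoint disks from $\sph$ leaves a \textit{Schottky set}. Round Sierpi\'nski carpets and the Apollonian gasket are examples. These sets are very rigid: Bonk, Kleiner, and Merenkov \cite{BKM} showed that a quasisymmetric map from a Schottky set of area zero onto another Schottky set is M\"obius. This makes it useful to know which compact sets can be carried onto a Schottky set by a quasiconformal map of the sphere.

Herron \cite{Her} and Herron--Koskela \cite{HK} treated closures of uniform domains. Bonk \cite{Bon} proved that it is enough for the complementary components to be uniform quasidisks whose mutual distances are bounded below in proportion to the smaller diameter. His main tool was the transboundary extremal length of Schramm \cite{Sch}. Bonk's hypothesis excludes components that touch or nearly touch. Gaskets were first uniformized in a dynamical setting, by Luo and Ntalampekos \cite{LN24}.

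The general problem was settled by Ntalampekos \cite{Nta25}, who showed that it suffices to examine the components two at a time. He then characterized the admissible pairs geometrically \cite{Nta26a}, and the theorem has since been applied to Julia sets of geometrically finite rational maps \cite{LN26}. See \cite{Nta26b} for a survey. The proof in \cite{Nta25} is the only previous one that we know of.

\subsection{Main result}
Two disjoint Jordan regions with distinct boundaries form a \textit{$K$-circularizable} pair if some $K$-quasiconformal homeomorphism of $\sph$ takes both of them onto disks. A family of regions is \textit{pairwise $K$-circularizable} if any two of its members form such a pair. A quasiconformal map $f$ is \textit{$1$-quasiconformal on} a measurable set $S$ if $\|Df\|^2=J_f$, or equivalently $\bar\partial f=0$, almost everywhere on $S$.

\begin{theorem}[{\cite[Theorem 1.1]{Nta25}}]\label{theorem:main}
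Consider two or more disjoint Jordan regions $U_i\subset\sph$, $i\in I$, no two of which have the same boundary, and put $S=\sph\setminus\bigcup_{i\in I}U_i$. Then the following conditions are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For some $K\geq1$, the family $\{U_i\}_{i\in I}$ is pairwise $K$-circularizable.
\item For some $H\geq 1$, there is an $H$-quasiconformal homeomorphism $f$ of $\sph$ that is $1$-quasiconformal on $S$ and takes every $U_i$ onto a disk, so that $f(S)$ is a Schottky set.
\end{enumerate}
Each of $K$ and $H$ can be chosen to depend only on the other. Any two maps as in {\normalfont(ii)} agree on $S$ after one of them is postcomposed with a M\"obius transformation.
\end{theorem}

The proof in \cite{Nta25} shows that the Koebe map of a finitely connected approximation is quasisymmetric on its whole domain. For this it extracts a subannulus with one of two properties, extends the map by the group generated by two reflections, and controls the size of every disk in the resulting infinite orbits. It then compares upper and lower bounds for transboundary modulus. The lower bound comes from the Loewner property and a maximal function inequality. A criterion of V\"ais\"al\"a for quasisymmetry and an extension theorem of Bonk finish the estimate.

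Here all of these steps are replaced by Lemmas \ref{lemma:length_area}, \ref{lemma:ring}, and \ref{lemma:boundary}, which rest on the Cauchy--Schwarz inequality, together with the Beurling--Ahlfors extension. The treatment of touching regions is also shorter. No result of \cite{Nta25} or \cite{Bon} is used; what we assume is listed in Section \ref{section:classical}.

Several ideas are nevertheless borrowed. From \cite{Nta25} we keep the scheme of separating the regions by local changes, applying Koebe's theorem, and passing to a limit. We also keep its idea of circularizing the two regions whose images obstruct the estimate. Lemma \ref{lemma:length_area} is a transboundary length--area argument in the sense of Schramm \cite{Sch}, carried out on one explicit family of arcs. Its logarithmic test function and the notion of width come from \cite[Section 8]{Bon}; compare \cite[Section 5.4]{Nta25}. The scale $|x-y|/\delta$ in Lemma \ref{lemma:ring} also occurs in \cite{Nta26a}, as an estimate for the relative hyperbolic metric. The uniqueness proof is the reflection argument of \cite{BKM}, which we include in a compact form. The new points are the reduction to one boundary curve and one further disk, and the ring estimate that handles this disk without reflections.

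\subsection{Proof outline}
We describe the implication from (i) to (ii).

\subsubsection*{Reduction to a map of the line}
By compactness it is enough to treat finitely many regions, with a bound that does not depend on their number. A small smooth push at each point of contact makes their closures disjoint. Koebe's theorem then gives a conformal map $f$ from the complement onto the complement of finitely many closed disks $\cl{D_i}$. To extend $f$ quasiconformally into $U_i$, we only need to control it on $\partial U_i$. After straightening $\partial U_i$ and $\partial D_i$, we have a homeomorphism $\varphi$ of $\R$ with $\varphi(0)=0$ and $\varphi(1)=1$, and the task is to bound $R=\varphi(2)$.

\subsubsection*{Reduction to one further disk}
The semicircles around the interval $[1,2]$ avoid the straightened region $U_i$, and their images cross the annulus $1<|z|<R$. Integrating over them shows that $R$ is bounded unless a single disk $D_j$, $j\neq i$, crosses a wide subannulus.

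\subsubsection*{Excluding a wide disk}
Make both pairs $U_i,U_j$ and $D_i,D_j$ concentric. All remaining regions now lie in a round ring, so their diameters are at most a constant times its thickness. The same length--area inequality shows that the boundary map is coarsely bi-Lipschitz, when distances on each side are measured in units of the thickness. This bounds a cross ratio which measures the width of $D_j$.

\section{Preliminaries}

\subsection{Notation}
Distances and areas are Euclidean unless they are called spherical. We write $B(a,r)=\{z:|z-a|<r\}$, $\D=B(0,1)$, $\T=\partial\D$, and
$$A(a;r,R)=\{z\in\C: r<|z-a|<R\},\qquad 0\leq r<R.$$
The letters $C$ and $c$ stand for positive constants that may change from line to line. They depend only on the dilatation bound, $K$ or $L$, in the statement being proved. The cross ratio of four distinct points is
$$[x_1,x_2,x_3,x_4]=\frac{|x_2-x_3|\,|x_1-x_4|}{|x_1-x_2|\,|x_3-x_4|},$$
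with the usual interpretation at $\infty$. It is invariant under M\"obius transformations.

\subsection{Conformal and quasiconformal maps}\label{section:classical}
An orientation-preserving homeomorphism $f$ is \textit{$K$-quasiconformal} if it is locally in $W^{1,2}$ and $\|Df\|^2\leq KJ_f$ almost everywhere. The image of $\D$ under a $K$-quasiconformal homeomorphism of $\sph$ is a \textit{$K$-quasidisk}, and its boundary is a \textit{quasicircle}.

We use the basic calculus of these maps \cite{LV}. They are differentiable with positive Jacobian almost everywhere, they preserve null sets, and they obey the chain rule and the change of variables formula. A $1$-quasiconformal homeomorphism of $\sph$ is M\"obius. Beyond this we need five classical facts.

\begin{enumerate}[label=\normalfont(F\arabic*)]
\item\label{f:cross} For each $K$ there is a homeomorphism $\eta$ of $[0,\infty)$ such that every $K$-quasiconformal homeomorphism $f$ of $\sph$ satisfies
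$$[f(x_1),f(x_2),f(x_3),f(x_4)]\leq\eta([x_1,x_2,x_3,x_4]);$$
see \cite[Theorem 5.4]{Vai}. If $f$ fixes $\infty$, the choice $x_4=\infty$ gives
$$|f(x_3)-f(x_2)|\leq \eta\left(\frac{|x_3-x_2|}{|x_1-x_2|}\right)|f(x_1)-f(x_2)|.$$

\item\label{f:ba} Let $\varphi$ be an increasing homeomorphism of $\R$ such that
$$|\varphi(x+2t)-\varphi(x)|\leq \lambda|\varphi(x+t)-\varphi(x)|\quad\text{for all $x,t\in\R$}.$$
Then $\varphi$ extends to a homeomorphism of the closed lower half-plane that is quasiconformal in the interior, with dilatation bounded in terms of $\lambda$ \cite{BA}. (The two signs of $t$ give the two halves of the usual Beurling--Ahlfors condition.)

\item\label{f:removable} Quasicircles have area zero. A homeomorphism of $\sph$ that is $K$-quasiconformal off finitely many disjoint quasicircles is $K$-quasiconformal. This follows by straightening from the case of a line \cite[Theorem I.8.3]{LV}.

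\item\label{f:compact} A sequence of $K$-quasiconformal homeomorphisms of $\sph$ that all agree at three given points has a subsequence converging uniformly to a $K$-quasiconformal homeomorphism \cite[Section II.5]{LV}.

\item\label{f:koebe} Given finitely many Jordan regions with disjoint closures, there is a homeomorphism of $\sph$ that takes each of them onto a disk and is conformal outside their closures. This is Koebe's theorem with boundary correspondence \cite[Theorems 15.7.9 and 15.3.4]{Con}, the map being extended into the regions by the Sch\"onflies theorem.
\end{enumerate}

\subsection{Quasidisks}
The next lemma is a form of the known fatness of quasidisks \cite[Corollary 2.3]{Sch}.

\begin{lemma}[Fatness]\label{lemma:fat}
Let $V\subset\C$ be a bounded $K$-quasidisk. Suppose that $\cl V$ contains points at distances $s$ and $t$ from a point $a$, where $0\leq s<t$. Then $V\cap A(a;s,t)$ contains a disk of radius $c(t-s)$.
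\end{lemma}

\begin{proof}
Put $\rho=(t-s)/2$ and choose $z\in V$ with $|z-a|=s+\rho$, so that $B(z,\rho)\subset A(a;s,t)$. Write $V=\phi(\D)$ and $z=\phi(\zeta)$, where $\phi$ is $K$-quasiconformal. After precomposing with an automorphism of $\D$, we may assume that $\phi(\infty)=\infty$. Let $\varepsilon$ be maximal with $\phi(B(\zeta,\varepsilon))\subset B(z,\rho)$, and take $x\in\partial B(\zeta,\varepsilon)$ with $|\phi(x)-z|=\rho$. Since $\cl V\not\subset B(z,\rho)$, we have $\varepsilon\leq2$.

The dilation with center $\zeta$ and ratio $\varepsilon/2$ takes $\D$ onto a disk $B=B(\xi,\varepsilon/2)$ with $\zeta\in B\subset\D\cap B(\zeta,\varepsilon)$. Both $x$ and $\zeta$ are within $3\varepsilon/2$ of $\xi$. So for every $y\in\partial B$, \ref{f:cross} gives
$$\rho\leq|\phi(x)-\phi(\xi)|+|\phi(\zeta)-\phi(\xi)|\leq2\eta(3)|\phi(y)-\phi(\xi)|.$$
Hence $\phi(B)$, which lies in $V\cap B(z,\rho)$, contains a disk of radius $\rho/(2\eta(3))$.
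\end{proof}

\section{Circularizable pairs of Jordan regions}

\subsection{Points of contact}
The members of a $K$-circularizable pair are $K$-quasidisks, and their closures share at most one point. We call such a point a \textit{contact point}. The following observation is also made in \cite[Lemma 3.2]{Nta25}.

\begin{lemma}\label{lemma:three}
If $U_1,U_2,U_3$ are pairwise $K$-circularizable, then $\cl{U_1}\cap\cl{U_2}\cap\cl{U_3}=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $p$ lies in all three closures. Let $h$ be a quasiconformal map taking $U_1,U_2$ onto disks, with $\infty\in h(U_1)$. These disks are tangent at $h(p)$, so the part of $B(h(p),t)$ outside them has area $O(t^3)$ as $t\to0$. On the other hand, $h(U_3)$ is a bounded quasidisk with $h(p)$ in its closure. By Lemma \ref{lemma:fat}, it meets $B(h(p),t)$ in area at least $ct^2$ for small $t$. This is a contradiction.
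\end{proof}

\subsection{Separating the regions}
The next statement plays the role of \cite[Proposition 3.3]{Nta25}.

\begin{proposition}[Separation]\label{prop:separate}
Let $U_1,\dots,U_n$, $n\geq2$, be pairwise $K$-circularizable and let $\varepsilon>0$. There are pairwise $4K^3$-circularizable Jordan regions $U_i'\subset U_i$ with disjoint closures such that $U_i\setminus U_i'$ lies in the spherical $\varepsilon$-neighborhood of $\partial U_i$.
\end{proposition}

\begin{proof}
There are finitely many contact points $p$. By Lemma \ref{lemma:three}, they have disjoint open neighborhoods $N_p$, of spherical diameter less than $\varepsilon$, such that $N_p$ meets only the two sets $\cl{U_i}$ that contain $p$.

We first remove one contact point $p\in\cl{U_i}\cap\cl{U_j}$, where $i<j$. Choose a $K$-quasiconformal map $h$ with $h(p)=0$ that takes $U_i$ onto $\Pi=\{\re z<0\}$ and $U_j$ onto a bounded disk $B$. Let $\beta\geq0$ be a smooth function with compact support in $h(N_p)\cap\C$ that equals $1$ near $0$. Since $\cl\Pi\cap\cl B=\{0\}$, there is a smooth real function $\alpha$ with compact support in $\C$ that equals $\beta$ on $\Pi$ and equals $1$ near $\cl B$. For small $t>0$ the maps
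$$\psi(z)=z-t\beta(z)\quad\text{and}\quad\theta(z)=z-t\alpha(z)$$
are $C^1$-close to the identity, and so are $2$-quasiconformal homeomorphisms of $\sph$. We have $\psi(\Pi)\subset\Pi$. Moreover, for small $t$,
$$\theta(\Pi)=\psi(\Pi)\quad\text{and}\quad\theta(B+t)=B,$$
and the disks $\Pi$ and $B+t$ have disjoint closures. Set $\Psi_p=h^{-1}\circ\psi\circ h$. This map is $2K^2$-quasiconformal, is the identity outside a compact subset of $N_p$, and sends $U_i$ into itself. The map $\theta^{-1}\circ h$ shows that $\Psi_p(U_i)$ and $U_j$ have disjoint closures and form a $2K$-circularizable pair.

For a set $P$ of contact points, let $\Psi_P$ equal $\Psi_p$ on $N_p$ for each $p\in P$, and the identity elsewhere. This map is again $2K^2$-quasiconformal. Let $P_i$ be the set of contact points of $U_i$ with regions of larger index, and define $U_i'=\Psi_{P_i}(U_i)$. Then $U_i'\subset U_i$ and $U_i\setminus U_i'\subset\bigcup_{p\in P_i}N_p$.

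Now fix $i<j$. Put $W=\Psi_p(U_i)$ if $U_i$ and $U_j$ have a contact point $p$, and $W=U_i$ if they do not. In both cases $W,U_j$ is a $2K$-circularizable pair with disjoint closures. Let $P=(P_i\cup P_j)\setminus(\cl{U_i}\cap\cl{U_j})$. For $q\in P$, the set $N_q$ meets only one of $\cl{U_i}$ and $\cl{U_j}$. Therefore $\Psi_P(W)=U_i'$ and $\Psi_P(U_j)=U_j'$. So $U_i',U_j'$ is a $4K^3$-circularizable pair with disjoint closures.
\end{proof}

\section{Length--area estimates}

Let $\Omega\subset\C$ be a domain and let $g$ be a homeomorphism of $\sph$ with $g(\Omega)\subset\C$. We say that $g$ is \textit{$L$-admissible in $\Omega$} if there are finitely many $L$-quasidisks $V_j$, called the \textit{holes}, such that
\begin{itemize}
\item the closures $\cl{V_j}$ are disjoint and contained in $\Omega$,
\item each $g(V_j)$ is an $L$-quasidisk, and
\item $g$ is $L$-quasiconformal in $\Omega\setminus\bigcup_j\cl{V_j}$.
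\end{itemize}
In that case $g^{-1}$ is $L$-admissible in $g(\Omega)$.

\subsection{Width of an annulus}
For an annulus $A=A(b;r,R)$ with $r>0$, put
$$w_A=\log(R/r)\quad\text{and}\quad u_A(z)=\min\bigl\{\log^+(|z-b|/r),\,w_A\bigr\}.$$
The \textit{width} $w_A(X)$ of a bounded connected set $X$ is the oscillation of $u_A$ on $X$. If it is positive, then it equals $\log(r_2/r_1)$ for some radii $r\leq r_1<r_2\leq R$ such that $\cl X$ meets both circles $|z-b|=r_1$ and $|z-b|=r_2$. In the next statement, a maximum over an empty set is $0$.

\begin{lemma}[Length--area inequality]\label{lemma:length_area}
Let $g$ be $L$-admissible in $\Omega$ with holes $V_j$. Let $A=A(b;r,R)$ with $r>0$, and let $a\in\C$ and $s>0$. Suppose that for each $t\in(s,2s)$ the circle $|z-a|=t$ contains a closed arc $\gamma_t$, lying in $\Omega$ except possibly for its endpoints, whose image under $g$ meets both components of $\sph\setminus A$. Then
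$$w_A\leq C\Bigl(1+\max_j w_A(g(V_j))\Bigr).$$
\end{lemma}

\begin{proof}
By scaling we may assume that $s=1$. Put
$$Q=A(a;1,2),\quad G=\Omega\setminus\bigcup_j\cl{V_j},\quad v=u_A\circ g,\quad\omega_j=w_A(g(V_j)).$$
The function $v$ is continuous and belongs to $W^{1,2}_{\mathrm{loc}}(G)$. Hence, for almost every $t$, it is locally absolutely continuous on $\gamma_t\cap G$. On $\gamma_t$ it takes every value in $[0,w_A]$. The values taken on $\gamma_t\cap G$ form a set of measure at most $\int_{\gamma_t\cap G}|\nabla v|\,|dz|$, and those taken on $\cl{V_j}$ form an interval of length $\omega_j$. So for almost every $t\in(1,2)$,
$$w_A\leq\int_{\gamma_t\cap G}|\nabla v|\,|dz|+\sum_{j:\,\cl{V_j}\cap\gamma_t\neq\emptyset}\omega_j.$$
Let $d_j$ be the length of the interval of those $t\in[1,2]$ for which the circle $|z-a|=t$ meets $\cl{V_j}$. By Lemma \ref{lemma:fat}, the area of $V_j\cap Q$ is at least $cd_j^2$, and therefore $\sum_jd_j^2\leq C$. Integration in $t$ and the Cauchy--Schwarz inequality give
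\begin{equation}\label{eq:cs}
w_A^2\leq\biggl(\int_{Q\cap G}|\nabla v|+\sum_jd_j\omega_j\biggr)^2\leq C\biggl(\int_G|\nabla v|^2+\sum_j\omega_j^2\biggr).
\end{equation}

We bound both terms on the right using the measure $d\mu=|z-b|^{-2}\,dx\,dy$ on $A$, whose total mass is $2\pi w_A$. Quasiconformality in $G$ gives
\begin{equation}\label{eq:energy}
\int_G|\nabla v|^2\leq L\int_{\C}|\nabla u_A|^2=2\pi Lw_A.
\end{equation}
Next, suppose that $\omega_j>0$. Then $g(\cl{V_j})$ crosses a concentric subannulus of $A$ of width $\omega_j$. Cut this subannulus into $m=\lceil\omega_j\rceil$ annuli of the form $A(b;\rho,e^\tau\rho)$, where $\tau=\omega_j/m\leq1$. By Lemma \ref{lemma:fat}, each of them contains a disk of radius $c\tau\rho$ lying in $g(V_j)$. Such a disk has $\mu$-measure at least $c\tau^2$, so
$$\mu(g(V_j)\cap A)\geq cm\tau^2\geq \frac{c\,\omega_j^2}{1+\omega_j}.$$
The sets $g(V_j)$ are disjoint. Summing over $j$, we obtain
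\begin{equation}\label{eq:holes}
\sum_j\omega_j^2\leq C\Bigl(1+\max_j\omega_j\Bigr)w_A.
\end{equation}
Insert \eqref{eq:energy} and \eqref{eq:holes} into \eqref{eq:cs} and divide by $w_A$.
\end{proof}

\subsection{Maps between round rings}
For $0<\delta<1$ let $\mathcal R_\delta=A(0;1-\delta,1)$.

\begin{lemma}[Ring estimate]\label{lemma:ring}
Let $g$ be $L$-admissible in $\mathcal R_\delta$, with $g(\mathcal R_\delta)=\mathcal R_{\delta'}$ and $g(\T)=\T$. Write $x'=g(x)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{ring:coarse} For all $x,y\in\T$,
$$C^{-1}\biggl(1+\frac{|x-y|}{\delta}\biggr)\leq1+\frac{|x'-y'|}{\delta'}\leq C\biggl(1+\frac{|x-y|}{\delta}\biggr).$$
\item\label{ring:cross} If $x_1,\dots,x_4\in\T$ are distinct, $|x_1'-x_2'|\geq\delta'$, and $|x_3'-x_4'|\geq\delta'$, then
$$[x_1',x_2',x_3',x_4']\leq C\bigl(1+[x_1,x_2,x_3,x_4]\bigr).$$
\end{enumerate}
\end{lemma}

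\begin{proof}
\ref{ring:coarse} The hypotheses are symmetric in $g$ and $g^{-1}$, so it is enough to prove the second inequality. The shorter arc of $\T$ from $x$ to $y$ can be cut into at most $1+\pi|x-y|/\delta$ arcs of length at most $\delta/2$. It therefore suffices to show that $|x-y|\leq\delta/2$ implies $|x'-y'|\leq C\delta'$. We may assume that $|x'-y'|>2\delta'$, and we put
$$A=A(x';\delta',|x'-y'|-\delta').$$

Let $E',F'$ be the closed radial segments that cross $\mathcal R_{\delta'}$ and end at $x',y'$. They lie in different components of $\sph\setminus A$. Their preimages $E,F$ are paths in $\cl{\mathcal R_\delta}$ from $x,y$ to the circle $|z|=1-\delta$. For $\delta/2<t<\delta$, let $\gamma_t$ be the part of the circle $|z-x|=t$ in $\cl\D$. This is an arc lying in $\mathcal R_\delta$ except for its endpoints. It meets both $E$ and $F$, since these paths start inside $B(x,t)$ and end outside it. Thus Lemma \ref{lemma:length_area} applies.

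The ring $\mathcal R_{\delta'}$ contains no disk of radius greater than $\delta'/2$. By Lemma \ref{lemma:fat} with $s=0$, the image of each hole has diameter at most $C\delta'$. Since $u_A$ is $(1/\delta')$-Lipschitz, each such image has width at most $C$. Lemma \ref{lemma:length_area} now gives $w_A\leq C$, that is, $|x'-y'|\leq C\delta'$.

\ref{ring:cross} Put
$$p=\frac{|x_2-x_3|}{\delta},\quad q=\frac{|x_1-x_4|}{\delta},\quad m=\frac{|x_1-x_2|}{\delta},\quad n=\frac{|x_3-x_4|}{\delta},$$
and define $p',q',m',n'$ in the same way from the image points and $\delta'$. Since $m',n'\geq1$, part \ref{ring:coarse} gives
$$\frac{p'q'}{m'n'}\leq4\,\frac{(1+p')(1+q')}{(1+m')(1+n')}\leq C\,\frac{(1+p)(1+q)}{(1+m)(1+n)}.$$
By the triangle inequality $|p-q|\leq m+n$, so
$$p+q\leq m+n+2\min\{p,q\}\leq m+n+1+pq.$$
Hence $(1+p)(1+q)\leq2+m+n+2pq$, and the last fraction above is at most $2+2pq/(mn)$.
\end{proof}

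\section{Proof of the main theorem}

We begin with finitely many regions that do not touch. The general case is deduced afterwards.

\begin{theorem}\label{theorem:finite}
Let $U_1,\dots,U_n$, $n\geq2$, be pairwise $K$-circularizable Jordan regions with disjoint closures. There is a quasiconformal homeomorphism of $\sph$, with dilatation bounded in terms of $K$ alone, that takes each $U_i$ onto a disk and is conformal outside $\bigcup_i\cl{U_i}$.
\end{theorem}

Let $f$ be the homeomorphism that \ref{f:koebe} provides for these regions, and put $D_i=f(U_i)$. Fix an index $i$. Choose a $K$-quasiconformal map $h$ and a M\"obius transformation $M$ such that $h(U_i)$ and $M(D_i)$ are both the lower half-plane and
$$\varphi=M\circ f\circ h^{-1}$$
fixes $\infty$. Then $\varphi$ restricts to an increasing homeomorphism of $\R$. Theorem \ref{theorem:finite} will follow from the next estimate.

\begin{lemma}\label{lemma:boundary}
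For all $x,t\in\R$ we have $|\varphi(x+2t)-\varphi(x)|\leq C|\varphi(x+t)-\varphi(x)|$.
\end{lemma}

\begin{proof}
We absorb $M$ into $f$, so that $\varphi=f\circ h^{-1}$, and assume that $t\neq0$. By postcomposing $h$ and $f$ with real affine maps, we reduce to the case
$$x=0,\quad t=1,\quad\varphi(0)=0,\quad\varphi(1)=1.$$
If $t$ was negative, both affine maps exchange the upper and lower half-planes. In either case $\varphi$ is still increasing, and $h(U_i)=D_i$ is a half-plane bounded by $\R$. Let $\Omega$ be the opposite half-plane. We have to bound $R=\varphi(2)$. Put $A=A(0;1,R)$.

\smallskip
\textit{Step 1: reduction to one disk.}
The map $\varphi$ is $K^2$-admissible in $\Omega$, with holes $h(U_j)$, $j\neq i$, whose images are the disks $D_j$. Consider the semicircles in $\cl\Omega$ with center $3/2$ and radius between $1/2$ and $1$. Each has one endpoint in $(0,1)$ and the other in $(2,\infty)$, so its image joins $(0,1)$ to $(R,\infty)$. By Lemma \ref{lemma:length_area},
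\begin{equation}\label{eq:step1}
\log R\leq C\Bigl(1+\max_{j\neq i}w_A(D_j)\Bigr).
\end{equation}

\smallskip
\textit{Step 2: each disk has bounded width.}
Fix $j\neq i$ with $w_A(D_j)>0$. There are radii $1\leq r_1<r_2\leq R$ such that $w_A(D_j)=\log(r_2/r_1)$ and $\cl{D_j}$ meets both circles $|z|=r_1$ and $|z|=r_2$. Let $y_1,y_2,y_3,y_4$ be the preimages under $\varphi$ of $-r_1,r_1,r_2,-r_2$, in this order. Then $y_4<y_1<0$ and $1\leq y_2<y_3\leq2$, so
\begin{equation}\label{eq:source}
[y_1,y_2,y_3,y_4]=\frac{y_3-y_2}{y_2-y_1}\cdot\frac{y_1-y_4}{y_3-y_4}\leq1.
\end{equation}

Two disks with disjoint closures can be made concentric by a M\"obius transformation. Since the pair $U_i,U_j$ is $K$-circularizable, we can therefore find a $K$-quasiconformal map $k$, a M\"obius transformation $N$, and $\delta,\delta'\in(0,1)$ with
$$k(U_i)=N(D_i)=\sph\setminus\cl\D,\qquad k(U_j)=B(0,1-\delta),\qquad N(D_j)=B(0,1-\delta').$$
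The map $g=N\circ f\circ k^{-1}$ takes $\mathcal R_\delta$ onto $\mathcal R_{\delta'}$ and $\T$ onto $\T$. It is $K^2$-admissible in $\mathcal R_\delta$, with holes $k(U_l)$, $l\neq i,j$. Let $x_\nu=k(h^{-1}(y_\nu))\in\T$ for $\nu=1,\dots,4$. By \eqref{eq:source} and \ref{f:cross} we have $[x_1,x_2,x_3,x_4]\leq C$. The images $x_\nu'=g(x_\nu)$ are the points $N(-r_1),N(r_1),N(r_2),N(-r_2)$.

The circle $|z|=r_1$ is orthogonal to $\R$ and meets $\cl{D_j}$. Its image under $N$ thus contains a hyperbolic geodesic of $\D$, with endpoints $x_1',x_2'$, that passes through a point of modulus at most $1-\delta'$. Such a geodesic lies in the closed disk whose diameter is the segment $[x_1',x_2']$. Hence $|x_1'-x_2'|\geq\delta'$. The circle $|z|=r_2$ gives $|x_3'-x_4'|\geq\delta'$ in the same way. By Lemma \ref{lemma:ring} \ref{ring:cross},
$$\frac{(r_2-r_1)^2}{4r_1r_2}=[-r_1,r_1,r_2,-r_2]=[x_1',x_2',x_3',x_4']\leq C.$$
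So $r_2/r_1\leq C$, which means that $w_A(D_j)\leq C$. Together with \eqref{eq:step1}, this gives $R\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:finite}]
By Lemma \ref{lemma:boundary} and \ref{f:ba}, $\varphi|_\R$ has an extension $\Phi$ to the closed lower half-plane that is $C$-quasiconformal in the interior. Replace $f$ on $\cl{U_i}$ by $M^{-1}\circ\Phi\circ h$, which has the same boundary values. After doing this for each $i$, we have a homeomorphism of $\sph$ that is conformal outside $\bigcup_i\cl{U_i}$ and is a $CK$-quasiconformal map of $U_i$ onto $D_i$ for each $i$. By \ref{f:removable}, it is $CK$-quasiconformal on $\sph$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Clearly (ii) implies (i) with $K=H$.

\smallskip
\textit{Existence.}
Assume (i). The regions are open and disjoint, so we may take $I$ to be $\N$ or a finite initial segment of $\N$. For $n\geq2$, apply Proposition \ref{prop:separate} with $\varepsilon=1/n$ to the regions $U_i$ with $i\in I$ and $i\leq n$, and call the resulting regions $U_i^n$. Theorem \ref{theorem:finite} gives $H$-quasiconformal maps $f_n$, with $H$ depending only on $K$, that take each $U_i^n$ onto a disk and are conformal outside the closures of these regions. Normalize $f_n$ to fix $0,1,\infty$. By \ref{f:compact}, a subsequence converges uniformly to an $H$-quasiconformal homeomorphism $f$.

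For fixed $i$, the sets $\cl{U_i^n}$ converge to $\cl{U_i}$ in the spherical Hausdorff metric. So $f(\cl{U_i})$ is a Hausdorff limit of closed disks. It is neither a point nor the whole sphere, and is therefore a closed disk. Its interior is $f(U_i)$.

The set $S$ is disjoint from the regions $U_i^n$, whose boundaries have area zero. Hence $\bar\partial f_n=0$ almost everywhere on $S$. On every bounded disk $B\subset\C$, the integrals $\int_B\|Df_n\|^2\leq H\operatorname{area}(f_n(B))$ are uniformly bounded. Thus $\bar\partial f_n\to\bar\partial f$ weakly in $L^2(B)$ along the subsequence, and so $\bar\partial f=0$ almost everywhere on $S$. This proves (ii).

\smallskip
\textit{Uniqueness.}
We follow the method of \cite{BKM}. Let $f$ and $\widetilde f$ be as in (ii), and put $T_0=f(S)$ and $g_0=\widetilde f\circ f^{-1}$. For some $L\geq1$, the following holds with $n=0$.
\begin{itemize}
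\item[$(*)$] The set $T_n$ is a Schottky set with at least two complementary disks. The map $g_n$ is an $L$-quasiconformal homeomorphism of $\sph$ that is $1$-quasiconformal on $T_n$ and takes each complementary disk of $T_n$ onto a disk.
\end{itemize}
Given $(*)$, choose a complementary disk $B_n$ of $T_n$ of largest spherical radius $\rho_n$. It exists because the disks are disjoint and the sphere has finite area. Let $\xi_n$ and $\xi_n'$ be the reflections in the circles $\partial B_n$ and $g_n(\partial B_n)$. Define
$$T_{n+1}=T_n\cup\xi_n(T_n),\qquad g_{n+1}=\begin{cases}g_n&\text{on $\sph\setminus B_n$},\\ \xi_n'\circ g_n\circ\xi_n&\text{on $B_n$}.\end{cases}$$
The complementary disks of $T_{n+1}$ are those of $T_n$ other than $B_n$, together with their reflections, which lie in $B_n$. In view of \ref{f:removable}, $(*)$ holds for $n+1$. Also $g_{n+1}=g_n$ on $T_n$, and $\rho_{n+1}\leq\rho_n$.

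We claim that $\rho_n\to0$. If not, a subsequence $B_{n_k}$ converges to a disk $B$, in the sense of spherical centers and radii. The sets $T_n$ increase and $B_n\cap T_n=\emptyset$, so $B$ misses every $T_n$. In particular $B$ misses both $T_0$ and $\xi_{n_k}(T_0)\subset T_{n_k+1}$. Letting $k\to\infty$, we see that $T_0$ misses both $B$ and its reflection in $\partial B$. Thus $T_0\subset\partial B$. This is impossible, since $T_0$ contains two distinct circles.

By \ref{f:compact}, a subsequence of $g_n$ converges to a quasiconformal homeomorphism $g$. We have $g=g_n$ on $T_n$ for every $n$. So $Dg=Dg_n$ almost everywhere on $T_n$, and $g$ is $1$-quasiconformal on $\bigcup_nT_n$. Moreover, $g$ takes each complementary disk of $T_n$ onto a disk, because the boundary circle of such a disk lies in $T_n$.

Now let $z\notin\bigcup_nT_n$ be a point at which $z$ and $g(z)$ are finite and $g$ has an invertible derivative. For each $n$, the point $z$ lies in a complementary disk $\Delta_n$ of $T_n$. By the claim, the Euclidean radius $\varepsilon_n$ of $\Delta_n$ tends to $0$. Along a subsequence, the disks $(\Delta_n-z)/\varepsilon_n$ converge to a disk $\Delta$ of radius $1$, and then the disks $(g(\Delta_n)-g(z))/\varepsilon_n$ converge to the ellipse $Dg(z)(\Delta)$. This ellipse must be round, so $\bar\partial g(z)=0$.

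We conclude that $g$ is $1$-quasiconformal on all of $\sph$, and hence is a M\"obius transformation. Since $g=g_0$ on $T_0$, we have $\widetilde f=g\circ f$ on $S$.
\end{proof}

\begin{thebibliography}{Nta26b}

\bibitem[BA56]{BA}
A.~Beurling and L.~Ahlfors, \textit{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem[Bon11]{Bon}
M.~Bonk, \textit{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. \textbf{186} (2011), no.~3, 559--665.

\bibitem[BKM09]{BKM}
M.~Bonk, B.~Kleiner, and S.~Merenkov, \textit{Rigidity of Schottky sets}, Amer. J. Math. \textbf{131} (2009), no.~2, 409--443.

\bibitem[Con95]{Con}
J.~B.~Conway, \textit{Functions of one complex variable II}, Graduate Texts in Mathematics, vol.~159, Springer, New York, 1995.

\bibitem[Her87]{Her}
D.~A.~Herron, \textit{The geometry of uniform, quasicircle, and circle domains}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 217--227.

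\bibitem[HK90]{HK}
D.~A.~Herron and P.~Koskela, \textit{Quasiextremal distance domains and conformal mappings onto circle domains}, Complex Variables Theory Appl. \textbf{15} (1990), 167--179.

\bibitem[LV73]{LV}
O.~Lehto and K.~I.~Virtanen, \textit{Quasiconformal mappings in the plane}, 2nd ed., Springer, New York--Heidelberg, 1973.

\bibitem[LN24]{LN24}
Y.~Luo and D.~Ntalampekos, \textit{Uniformization of gasket Julia sets}, arXiv:2411.17227.

\bibitem[LN26]{LN26}
Y.~Luo and D.~Ntalampekos, \textit{Uniformization of Julia sets of geometrically finite rational maps}, arXiv:2610.21945.

\bibitem[Nta25]{Nta25}
D.~Ntalampekos, \textit{Quasiconformal characterization of Schottky sets}, arXiv:2507.22658.

\bibitem[Nta26a]{Nta26a}
D.~Ntalampekos, \textit{Characterization of tangent quasicircles and quasiannuli}, arXiv:2602.17236.

\bibitem[Nta26b]{Nta26b}
D.~Ntalampekos, \textit{Uniformization problems in the plane: A survey}, arXiv:2603.15098.

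\bibitem[Sch95]{Sch}
O.~Schramm, \textit{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem[V\"ai85]{Vai}
J.~V\"ais\"al\"a, \textit{Quasim\"obius maps}, J. Analyse Math. \textbf{44} (1984/85), 218--234.

\end{thebibliography}

\end{document}
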